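# A hierarchy of edges generates the log-Poisson scaling observed in natural images

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a stationary ensemble of piecewise constant images that has a power-law spectrum and whose local edge variance has the She–Leveque exponents found in natural scenes. Edges are added at random, each weaker by a factor $\beta$ than the edge on which it ends. We prove that the log-Poisson law follows from this rule, that the moment of order $p\ge1$ scales with exponent $1-\beta^p-(1-\beta)p$ down to the pixel size, and that the strongest singularity has dimension one and is attained on the edges. The scaling holds in square windows for any distribution of orientations. In linear windows it holds under a condition on grazing edges, which gives the sharp range of $p$ for isotropic images. One of the two parameters usually fitted to the data is thereby eliminated.

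---

Natural images and turbulent flows share more than a power-law spectrum. Turiel, Mato, Parga and Nadal [1] measured the mean squared contrast gradient $\epsilon_r$ in windows of size $r$. They found self-similarity (SS), $\langle\epsilon_r^p\rangle\propto r^{\tau_p}$, and extended self-similarity (ESS) [2], $\langle\epsilon_r^p\rangle\propto\langle\epsilon_r^q\rangle^{\rho(p,q)}$. The exponents followed the She–Leveque (SL) formula [3]

$$\tau_p=(2-D_\infty)\,[\,1-\beta^p-(1-\beta)p\,],\tag{1}$$

with $\beta\approx0.5$ and $D_\infty\approx1$. From the second value they inferred that the most singular structures are edges. They also asked for a generative model combining these properties with the observed spectrum $S(f)\propto|f|^{\eta-2}$. Such a model would serve as a non-Gaussian prior for theories of early vision.

Two lines of work give partial answers. Formula (1) is the signature of a log-Poisson cascade [4,5]. Nevado, Turiel and Parga [6] accordingly generated images by multiplying dyadic wavelet coefficients by log-Poisson factors (see also [7]), and Chainais [8] obtained stationary image models from infinitely divisible cascades [9]. In these constructions the law of the multipliers and its rate are inputs. Thus $D_\infty$ can be tuned at will, and nothing arranges the most singular points into curves. Occlusion models [10], on the other hand, have true edges and the right spectrum, but we know of no derivation of (1) for them.

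Here we derive (1), with $D_\infty=1$, from the geometry of edges, in a model that also has the right spectrum. We use the cell division dynamics of the STIT tessellations of Nagel and Weiss [11], the parent–child relation at T-junctions used to rank cracks [12], and a conditionally Gaussian contrast, as in [13]. The new ingredient is the inheritance of edge strength across junctions.

Let $\varphi$ be a probability distribution of directions, not concentrated on a single one. Let $\Lambda$ be the measure on lines given by $\varphi$ times Lebesgue measure on the signed distance to the origin. Each line is oriented by a fair coin. The lines meeting a disc of radius $\delta$ have measure $2\delta$, and those meeting a segment $[x,x+v]$ have a measure $\|v\|$, which is a norm. We fix

$$0<\beta<1,\qquad \Delta=1-\beta,\qquad \alpha_p=1-\beta^p,\qquad -\Delta<\eta<2 .$$

The largest scale is 1, the pixel size is $a\le1/2$, and $T=1/a$. An image is generated by three rules.

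1. At time $t=1$ a Poisson process of lines with intensity $\Lambda$ divides the plane into cells. These *primary* edges have strength 1.
2. Afterwards each cell, independently of the others, is hit by lines at rate $\Lambda(d\ell)$. The first line to hit it splits it in two, and the chord is a new edge. The forward end of the chord, its *head*, lies on an older edge, its *parent*. The strength of the new edge is $\beta$ times that of its parent.
3. Let $w(K)$ be the mean strength along the perimeter of a cell $K$. Given the edges, each cell adds an independent centred Gaussian constant to the contrast $c(x)$ on $K$. Its variance is $w(K)\int t^{\eta+\Delta-1}dt$, where the integral runs over the part of the lifetime of $K$ before $T$.

The image is stationary and is constant on each polygon present at time $T$. We write $\mathcal F_t$ for the history of the edges up to time $t$, and $W(K)$ for the largest strength of a side of $K$.

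Let $v$ be a vector of length $a$ along a fixed scanning direction, and put $g(x)=[c(x+v)-c(x)]^2$. The normalized local edge variance is

$$\epsilon_r=\frac1{\langle g\rangle}\int g(x)\,\nu(dx),$$

where $\nu$ is the uniform probability on a window. The window is either a segment of length $r$ along $v$, as in [1], or a square of side $r$, as in [7]. Constants implied by $\lesssim$, $\gtrsim$ and $\asymp$ may depend on the other parameters and on the exponents involved, but never on $a$, $r$ or the time. From now on $\tau_p=\alpha_p-p\Delta$, which is (1) with $D_\infty=1$.

**Theorem 1.**

*(a) The angular mean of the power spectrum is asymptotic to a positive multiple of $|f|^{\eta-2}$ for $1\ll|f|\ll1/a$.*

*(b) For every real $p\ge1$,*

$$\langle\epsilon_r^p\rangle\asymp r^{\tau_p},\qquad a\le r\le1 .\tag{2}$$

*For squares this holds for every $\varphi$. For segments it holds if $\int|\sin\theta|^{-s_0}\varphi(d\theta)<\infty$ for some $s_0>\max(0,p\Delta-1)$, where $\theta$ is measured from the scanning direction.*

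*(c) For segments and uniform $\varphi$, (2) holds when $p<2/\Delta$ and fails when $p>2/\Delta$.*

ESS follows, with the SL exponents $\rho(p,q)=\tau_p/\tau_q$ for $p,q>1$. If $\varphi$ avoids two arbitrarily narrow cones around the axes, then (2) holds at all orders for both the horizontal and the vertical variable of [1].

We begin the proof with the origin of the Poisson law. To follow the cell $Z_t(x)$ that contains $x$, draw lines with birth times from a Poisson process of intensity $\Lambda(d\ell)\,dt$ on $t>0$, and call primary those born before time 1. Because waiting times are memoryless, $Z_t(x)$ can be realized as the cell cut out by the lines born before $t$ (compare [14]). We use the parent rule also at times below 1. Let $P_t$ be the set of oriented lines born before $t$, with their birth times forgotten. It determines $Z_t(x)$.

We shall use some elementary facts about this cell.

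- $Z_t(x)-x$ has the law of $Z_1(0)/t$.
- The distance $d_t(x)$ from $x$ to the boundary of $Z_t(x)$ is exponential with rate $2t$. Hence $\langle d_t^{-b}\rangle\asymp t^b$ for $0<b<1$.
- For every $R>0$ there are four disjoint families of lines, each of measure proportional to $R$, such that one line from each encloses the origin inside the disc $B(0,R)$. So $Z_1(0)$ lies in any given disc about the origin with positive probability, and its diameter has an exponential tail. By Cauchy–Schwarz, its number of sides has all moments.

The *line of descent* of an edge consists of the edge itself, its parent, the parent of its parent, and so on.

**Lemma 1.** *Let $0<u\le t$. Conditionally on $P_t$, the number of edges born after $u$ in the line of descent of any given side of $Z_t(x)$ is Poisson with mean $\ln(t/u)$.*

*Proof.* Given $P_t$, the birth times are independent and uniform on $(0,t)$. So the birth time $t_1$ of the given side is uniform. Now reveal $t_1$ and the set of lines born before it. Their birth times are independent and uniform on $(0,t_1)$. This set determines the cell that was cut at time $t_1$, and hence the parent. The birth time $t_2$ of the parent is therefore uniform on $(0,t_1)$.

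Iterating, the ratios $t_1/t,\ t_2/t_1,\dots$ are independent and uniform on $(0,1)$, given $P_t$. The points $\ln(t/t_j)$ thus form a Poisson process of rate one. ∎

This is the mechanism of Rényi's law for records [15], and the rate one is what gives $2-D_\infty=1$. Taking $u=1$, if $Z_t(x)$ has $n$ sides and $w_e$ is the strength of one of them, then

$$\langle w_e^p\,|\,P_t\rangle=t^{-\alpha_p},\qquad\langle w(Z_t)\,|\,P_t\rangle=t^{-\Delta},\qquad\langle W(Z_t)^p\,|\,P_t\rangle\le n\,t^{-\alpha_p}.\tag{3}$$

The spectrum follows at once. Two points share a cell at time $t$ with probability $e^{-t\|x-y\|}$ (see also [16]), and this event is determined by $P_t$. By (3),

$$\langle c(x)c(y)\rangle=\int_1^T t^{\eta-1}e^{-t\|x-y\|}\,dt .\tag{4}$$

Let $\Phi$ be the angular mean of the Fourier transform of $e^{-\|x\|}$. It is bounded and nonnegative. The angular mean of the spectrum is

$$|f|^{\eta-2}\int_{|f|/T}^{|f|}\omega^{1-\eta}\,\Phi(\omega)\,d\omega .$$

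The integral converges at zero because $\eta<2$. It converges at infinity because $\eta>-1$ and, for $0<\gamma<1$,

$$\int_0^\infty\omega^{1+\gamma}\Phi\,d\omega\ \propto\int(1-e^{-\|x\|})\,|x|^{-2-\gamma}\,d^2x<\infty .$$

This proves Theorem 1(a). Equation (4) also gives $\langle g\rangle\asymp T^\eta$.

Next we turn to SS. The law (3) concerns a single cell, whereas $\epsilon_r$ sums over many dependent ones. Given the edges, $g(x)$ is the square of a centred Gaussian variable with variance

$$V(x)=\int_1^T t^{\eta+\Delta-1}\,[\,w(Z_t(x))+w(Z_t(x+v))\,]\;\mathbf 1\{x+v\notin Z_t(x)\}\,dt .\tag{5}$$

We need to know how a coarse edge influences the fine cells near it.

Consider a *run* of duration $\sigma$ that starts from a convex polygon $K\ni x$ with arbitrary strengths on its sides. Let $Z'$ be the cell of $x$ cut out by the new lines alone, so that the final cell is $K\cap Z'$. Each final side has $\beta^k$ times the strength of some side of $K$, where $k$ counts the new edges in its line of descent. These counts obey a comparison principle:

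*If runs from $K_1\subset K_2$ use the same new lines and both end with the cell $Z'$, then $k_1\le k_2$ for each side.*

Indeed, each chord of the first run is contained in the corresponding chord of the second. If the head of the shorter chord lies on a new line, it is also the head of the longer one. The two lines of descent therefore agree for as long as the first consists of new edges.

To use Lemma 1 in a run, we add an independent *prehistory*, made of Poisson lines with birth times in $(-\sigma_0,0)$. Let $Z^0$ be their cell. Let $Z^*=Z^0\cap Z'$ be the final cell of the run from $Z^0$, and let $w^*$ be the mean of $\beta^k$ along its perimeter. Denote by $d^0$ and $d^*$ the distances from $x$ to the boundaries of these two cells. Lemma 1 gives

$$\langle w^*\,|\,\text{set of all lines}\rangle=(1+\sigma/\sigma_0)^{-\Delta}.\tag{6}$$

**Lemma 2.** *Let $Z$ be the final cell of a run from $K$, and let $d_Z$ and $d$ be the distances from $x$ to $\partial Z$ and $\partial K$. Uniformly in $K$ and $\sigma$,*

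$$\langle w(Z)\,d_Z^{-\Delta}\rangle\lesssim W(K)\,d^{-\Delta}.$$

*Proof.* Fix $\gamma>0$ such that $B(0,\gamma)\subset Z_1(0)\subset B(0,1)$ has positive probability. Let $A=\{Z'\subset B(x,\gamma d)\}$.

For $1<q<1/\Delta$ we have $\|d_Z^{-\Delta}\|_q\lesssim d^{-\Delta}+\sigma^\Delta$. The probability of $A^c$ decays exponentially in $\sigma d$, and $w(Z)\le W(K)$. By Hölder's inequality, $A^c$ contributes $\lesssim W(K)d^{-\Delta}$.

Now take a prehistory with $\sigma_0=1/d$, and let $E=\{B(x,\gamma d)\subset Z^0\subset B(x,d)\}$. This event is independent of the run, and its probability is a positive constant. On $A\cap E$ we have $Z^0\subset K$ and $Z=Z^*=Z'$, so the comparison principle gives $w(Z)\le W(K)w^*$. By (6),

$$\mathrm{Prob}(E)\,\langle w(Z)d_Z^{-\Delta};A\rangle\le W(K)\,\langle w^*(d^*)^{-\Delta}\rangle\lesssim W(K)\,\frac{(\sigma+1/d)^\Delta}{(1+\sigma d)^\Delta}=W(K)\,d^{-\Delta}.\qquad∎$$

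**Lemma 3.** *There is $R=R(\varphi)\ge1$ with the following property. Let $u\ge1$. Suppose that only one side $e$ of $Z_u(x)$ meets $B(x,R\delta)$, that its distance from $x$ lies in $[\delta/2,\delta]$, and that $T\ge4(u+1/\delta)$. Then*

$$\langle g(x)\,|\,\mathcal F_u\rangle\gtrsim T^\eta\,w_e\,\delta^{-\Delta}.$$

*Proof.* We first confine $x$ to a small cell with strong sides. Choose two short, separated arcs of directions, each of positive $\varphi$-measure. At least one of them makes an angle with $e$ that is bounded below.

Consider the event that exactly four lines meet $B(x,R\delta)$ during $(u,u+1/\delta)$, all at distances between $\delta$ and $2\delta$ from $x$, in the following order. First come two lines from that arc, on opposite sides of $x$ and oriented towards $e$. Then come two lines from the other arc, on opposite sides of $x$. By scaling, this event has probability $\gtrsim1$.

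If $R$ is large and the arcs are short enough, the four lines enclose $x$ inside the disc, and the heads of their chords lie in the disc. Each head is thus on $e$ or on an earlier one of the four lines. The cell $K_1$ of $x$ at time $u+1/\delta$ then satisfies $B(x,\delta/2)\subset K_1\subset B(x,R\delta)$, and its sides have strength at least $\beta^4w_e$.

Now let $t\in[T/2,T]$. The run from $K_1$ up to time $t$ has duration $\sigma\in[T/4,T]$, and $\sigma\delta\ge1$. Take a prehistory with $\sigma_0=\lambda/\delta$, where $\lambda\le1$, and put

$$G=\{Z^*\subset B(x,\delta/2),\ x+v\notin Z^*\}.$$

With probability $\gtrsim1$, the lines of the first half of the run enclose $x$ in $B(x,\delta/2)$ and a line of the second half crosses $[x,x+v]$. So $\mathrm{Prob}(G)\gtrsim1$, and (6) gives

$$\langle w^*;G\rangle\ge C_1\lambda^\Delta(a/\delta)^\Delta .$$

On $G$ we have $d^*\le a$, and the density of $d^0$ is at most $2\lambda/\delta$. Lemma 2, applied to the run from $Z^0$ with unit strengths, gives

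$$\langle w^*;\,G,\ d^0\le R\delta\rangle\lesssim a^\Delta\langle(d^0)^{-\Delta};\,d^0\le R\delta\rangle\le C_2\lambda\,(a/\delta)^\Delta .$$

The constants do not depend on $\lambda$, and $\Delta<1$. Fixing $\lambda$ small, we get $\langle w^*;G,\ d^0>R\delta\rangle\gtrsim(a/\delta)^\Delta$.

On this last event $K_1\subset Z^0$ and $Z_t(x)=Z^*=Z'$. The comparison principle gives $w(Z_t(x))\ge\beta^4w_e\,w^*$. Therefore

$$\langle w(Z_t(x));\ x+v\notin Z_t(x)\,|\,\mathcal F_u\rangle\gtrsim w_e\,(a/\delta)^\Delta .$$

Integrating over $t\in[T/2,T]$ in (5) proves the lemma. ∎

We can now prove the lower bound in (2). For $r>1/8$ it follows from $\langle\epsilon_r^p\rangle\ge1$. Otherwise put $u=1/(8r)$ and $\delta=8r$, and let $z$ be the centre of the window. With a fixed positive probability, exactly one line of $P_u$ meets $B(z,(8R+1)r)$ and its distance from $z$ lies in $[5r,7r]$. On this event Lemma 3 applies at every point of the window, so $\langle\epsilon_r|\mathcal F_u\rangle\gtrsim w_er^{-\Delta}$. The event is determined by $P_u$. Jensen's inequality and (3) then give

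$$\langle\epsilon_r^p\rangle\gtrsim r^{-p\Delta}u^{-\alpha_p}\asymp r^{\tau_p}.$$

The upper bound is the counterpart of the Kahane–Peyrière moment bound for independent cascades [17]. The case $p=1$ is trivial, so let $p>1$. When the indicator in (5) equals one, both $d_t(x)$ and $d_t(x+v)$ are at most $a$. Define

$$X_t=\int w(Z_t(x))\,d_t(x)^{-\Delta}\,\nu(dx).$$

Minkowski's inequality, applied first to the Gaussian variables and then to (5), together with stationarity, gives

$$\|\epsilon_r\|_p\lesssim T^{-\eta}a^\Delta\int_1^Tt^{\eta+\Delta-1}\|X_t\|_p\,dt\lesssim\sup_{t\ge1}\|X_t\|_p .$$

Here we used $\eta>-\Delta$. It remains to show that $\langle X_t^p\rangle\lesssim r^{\tau_p}$, uniformly in $t$.

Choose $b$ with $\alpha_p<b<\min(1,p\Delta)$, and put $s=p\Delta-b$. Since $\alpha_p\ge\Delta$, we have $0<s<p-1$. For segments, the hypothesis lets us also require $s<s_0$. For a line $\ell$ of direction $\theta$, set

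$$\psi(x,\ell)=\mathrm{dist}(x,\ell)^{-b}\,|\sin\theta|^{-s}$$

for segments, and omit the angular factor for squares. Then for every convex $K$ of diameter $D\le\infty$,

$$\Big(\int_K\mathrm{dist}(x,\ell)^{-\Delta}\,\nu(dx)\Big)^p\lesssim r^{1-p}\min(r,D)^{p-1-s}\int_K\psi(x,\ell)\,\nu(dx).\tag{7}$$

To see this for a segment, let $J$ be its intersection with $K$, and let $h$ be the largest distance from a point of $J$ to $\ell$. The distance is the modulus of an affine function, so the left side is $\lesssim(|J|/r)^ph^{-p\Delta}$. For every $x\in J$ we have $h\ge\mathrm{dist}(x,\ell)$, and also $h\ge|J||\sin\theta|/2$. Hence $h^{-p\Delta}\lesssim|J|^{-s}\psi(x,\ell)$. Averaging over $x\in J$ and using $|J|\le\min(r,D)$ gives (7). For a square, slice it into rows or columns, whichever make an angle of at least $\pi/4$ with $\ell$, and use Jensen's inequality.

Fix $t$ and consider the martingale $M_u=\langle X_t|\mathcal F_u\rangle$ for $1\le u\le t$. By Lemma 2, $M_1\lesssim1+\sum_\ell\int\mathrm{dist}(x,\ell)^{-\Delta}\nu(dx)$. The sum runs over the primary lines within unit distance of the window, whose number is Poisson with bounded mean. By (7),

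$$\langle M_1^p\rangle\lesssim r^{-s}\le r^{\tau_p}.\tag{8}$$

Now let $u'=\min(2u,t)$. Write $M_{u'}=\sum_Km_K$, where $K$ runs over the cells present at time $u$, and $m_K$ is the conditional mean, given $\mathcal F_{u'}$, of the part of $X_t$ that comes from $K$. Let $L(K)$ be the set of lines that carry a side of $K$ or an edge born inside $K$ before time $2u$, and let $n$ be their number. Strengths inside $K$ do not exceed $W(K)$, so Lemma 2 gives

$$m_K\lesssim W(K)\sum_{\ell\in L(K)}\int_K\mathrm{dist}(x,\ell)^{-\Delta}\,\nu(dx).$$

We raise this to the power $p$, apply (7), and sum over $K$. By stationarity, the mean of the result is an average over the cell $K=Z_u(0)$. Given the shape of $K$, the later cuts are independent of its strengths, so (3) allows us to replace $W(K)^p$ by $nu^{-\alpha_p}$. Rescaling lengths by $u$, we obtain

$$H_u^p:=\Big\langle\sum_Km_K^p\Big\rangle\lesssim r^{1-p}\,u^{b-\alpha_p}\min(r,1/u)^{p-1-s}\;I,\tag{9}$$

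where

$$I=\Big\langle n^p(1+D)^p\sum_{\ell\in L(K)}\psi(0,\ell)\Big\rangle$$

is evaluated at $u=1$.

The constant $I$ is finite. To check this, cover $K$ by $\lesssim(1+D)^2$ unit squares. The number of descendants of $K$ that meet a given square increases only when a cut meets that square, so it is dominated by a Yule process of rate $\sqrt2$. The number $N$ of cells inside $K$ at time 2 therefore has conditional moments polynomial in $D$. It follows that $N$ and $n$ have all moments.

Next choose $q>1$ with $bq<1$ and, for segments, $sq\le s_0$. The $\Lambda$-integral of $\psi(0,\ell)^q$ over the lines within distance $y$ of the origin is $\lesssim y^{1-bq}$. The mean of $\sum\psi^q$ over the sides is thus $\lesssim\langle D^{1-bq}\rangle$, by Mecke's formula for Poisson processes. Over the later cuts it is $\lesssim\langle ND^{1-bq}\rangle$, since each cell is hit at rate $\Lambda(d\ell)$. As $\sum\psi\le n(\sum\psi^q)^{1/q}$, Hölder's inequality gives $I<\infty$.

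Collecting the exponents in (9),

$$H_u^p\lesssim r^{\tau_p}\min\big\{(ru)^{\,b-\alpha_p},\ (ru)^{-(p\beta-\beta^p)}\big\}.\tag{10}$$

Both $b-\alpha_p$ and $p\beta-\beta^p$ are positive. The bound therefore decays geometrically on either side of $u=1/r$.

To sum these estimates, condition on $\mathcal F_u$ and write $\|\cdot\|$ for the conditional $L^p$ norm. The variables $\xi_K=m_K-\langle m_K|\mathcal F_u\rangle$ are independent and centred, and only finitely many are nonzero. Put $Y=\|M_{u'}-M_u\|$ and $H^p=\sum_K\|m_K\|^p$; both are almost surely finite. The Marcinkiewicz–Zygmund inequality states that $\|\sum\xi_K\|\le C_p\|(\sum\xi_K^2)^{1/2}\|$ for such variables. Since $\sum|\xi_K|\le M_u+M_{u'}$, it gives

$$Y\lesssim\big\|\max_K|\xi_K|\big\|^{1/2}\,\Big\|\sum_K|\xi_K|\Big\|^{1/2}\lesssim H^{1/2}(2M_u+Y)^{1/2}.$$

Hence $Y\lesssim H+(HM_u)^{1/2}$. Taking unconditional norms,

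$$\|M_{u'}\|_p^{1/2}\le\|M_u\|_p^{1/2}+C\,H_u^{1/2}.$$

Summing over $u=1,2,4,\dots$ and using (8) and (10) gives $\langle X_t^p\rangle\lesssim r^{\tau_p}$. This proves Theorem 1(b).

For uniform $\varphi$ every $s_0<1$ is allowed, so (2) holds for segments when $p<2/\Delta$. The failure at higher orders is caused by segments that graze an edge. Fix $r$ and put $\delta=8a\le r$. The lines that stay between $\delta/2$ and $\delta$ from every point of the segment have measure $\asymp\delta^2/r$. With probability $\gtrsim\delta^2/r$, one of them is the only primary line within $R\delta$ of the segment. Lemma 3 with $u=1$ and Jensen's inequality then give

$$\langle\epsilon_r^p\rangle\gtrsim a^{2-p\Delta}/r .$$

For $p>2/\Delta$ this diverges as $a\to0$, which proves Theorem 1(c).

We now identify the most singular structure, which in [1] was inferred from a fitted dimension.

**Theorem 2.** *Consider square windows and any $\varphi$.*

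*(a) For every $\kappa>0$ and $p>1$, and all sufficiently small $r\ge a$,*

$$\mathrm{Prob}\{\epsilon_r\ge r^{-\Delta-\kappa}\}\lesssim r^{p\kappa},\qquad r\lesssim\mathrm{Prob}\{\epsilon_r\ge r^{-\Delta+\kappa}\}\lesssim r^{1-\beta^p-p\kappa}.$$

*(b) Condition on $\mathcal F_u$, and centre the window at a point $z$ that is not a vertex of the tessellation at time $u$. For all sufficiently small $r$ and all $a\le r/20$,*

$$\langle\epsilon_r|\mathcal F_u\rangle\lesssim d_u(z)^{-\Delta}\quad\text{if $z$ lies on no edge present at time $u$,}$$

$$w_e\,r^{-\Delta}\lesssim\langle\epsilon_r|\mathcal F_u\rangle\lesssim r^{-\Delta}\quad\text{if $z$ lies on such an edge $e$.}$$

*Proof.* The upper bounds in (a) follow from (2) and Markov's inequality. For the lower bound take $p>\max(1,1/\kappa)$. The event $\epsilon_r<r^{-\Delta+\kappa}$ then contributes a negligible part of $\langle\epsilon_r^p\rangle\asymp r^{\alpha_p-p\Delta}$. Let $\pi_r$ be the probability of the complementary event. For $q>p$, Hölder's inequality and $\|\epsilon_r\|_q\lesssim r^{-\Delta}$ give $r^{\alpha_p}\lesssim\pi_r^{1-p/q}$. Since $\alpha_p<1$, a large $q$ yields $\pi_r\gtrsim r$.

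For (b), we have $w(Z_t)d_t^{-\Delta}\le d_u^{-\Delta}$ when $t\le u$, and Lemma 2 applies when $t>u$. So (5) gives

$$\langle g(x)|\mathcal F_u\rangle\lesssim T^\eta\,[\,d_u(x)^{-\Delta}+d_u(x+v)^{-\Delta}\,].$$

Integrating over the window proves both upper bounds. If $z\in e$, a fixed fraction of the window lies between $r/8$ and $r/4$ from $e$. For small $r$, Lemma 3 with $\delta=r/4$ applies at these points and gives the lower bound. ∎

Part (a) shows that $-\Delta$ is the strongest singularity exponent. With $p=\kappa^{-1/2}$ and $\kappa\to0$, it also shows that the mean number of squares per unit area reaching this exponent is $r^{-1+o(1)}$. That is the statement $D_\infty=1$. Part (b) locates the singularity. After averaging over finer detail, the edge variance diverges on every edge, with exactly this exponent, and stays bounded at points off the edges.

Since $D_\infty$ is no longer free, the ESS parameter determines the SS exponents; in particular $\tau_2=-(1-\beta)^2$. The value $\beta=0.50$ obtained from ESS in [1] gives the following comparison with the SS exponents reported there.

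| | $\tau_2$ | $\tau_3$ | $\tau_5$ |
|---|---|---|---|
| Eq. (2), $\beta=1/2$ | $-0.25$ | $-0.625$ | $-1.53$ |
| Vertical [1] | $-0.26\pm0.04$ | $-0.62\pm0.03$ | $-1.47\pm0.06$ |
| Horizontal [1] | $-0.20\pm0.01$ | $-0.51\pm0.02$ | $-1.19\pm0.06$ |

The vertical exponents agree to about one error bar. The horizontal ones are some 20% smaller in magnitude, and the model does not account for this difference between directions.

In summary, one rule at T-junctions produces the log-Poisson law, its unit rate, and a most singular structure made of straight edges, in images with the correct spectrum. The factor $\beta$ remains a parameter, as its dependence on the scene [6] suggests it should.

Several things are not established here. We obtain moments up to constants rather than an exact relation between distributions at two scales, and we do not explain why ESS outlasts SS in the data. The sign of the jump across an edge fluctuates along it, so the edges are lines of large gradient rather than outlines of uniformly shaded objects. At $\beta=1/2$, an isotropic version of the model leaves the SL law above $p=4$ for linear windows, though not for square ones; this could be tested on large image sets. Finally, the proof of Lemma 1 needs only that the parent be a side of the divided cell, chosen without regard to age, and it works in any dimension. Whether the same mechanism organizes the dissipative sheets of turbulent flows is an open question.
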